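\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of extinction for a parabolic stochastic PDE
on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mueller and Perkins proved that if $1/2\le\gamma<1$, then the non-negative
solution of
\[
du(t,x)=\Delta u(t,x)\,dt+u^\gamma(t,x)\,dB_x(t),\qquad x\in\mathbf{Z}^d,
\]
started from finitely supported data, dies out in finite time. We give a
short proof which uses only It\^o's formula at a single site and optional
stopping. It requires no splitting of the solution, no comparison theorem,
and no estimate on the spread of the mass. It also applies to all summable
initial data and all $0<\gamma<1$.
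\end{abstract}

\section{Introduction}

A critical continuous-state branching population cannot live forever. If
its members also migrate, but reproduce independently of one another, then
the total mass still solves Feller's equation $dZ=\sqrt{Z}\,dB$, and space
plays no role in its extinction. The situation changes when the branching
rate depends on the local density, since the total mass then has no equation
of its own.

This article concerns a basic example, the system
\begin{equation}
\label{system}
\begin{aligned}
du(t,x)&=\Delta u(t,x)\,dt+u^\gamma(t,x)\,dB_x(t),\qquad x\in\mathbf{Z}^d,\\
u(0,x)&=u_0(x)\ge 0.
\end{aligned}
\end{equation}
The $B_x$ are independent $(\mathcal{F}_t)$-Brownian motions on a filtered
probability space satisfying the usual conditions, $u_0$ is deterministic,
and $\Delta f(x)=\sum_{|y-x|=1}f(y)-2df(x)$. As in Mueller and Perkins
\cite{mp00}, a solution is an adapted process whose paths are continuous in
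the space of finite measures on $\mathbf{Z}^d$. In other words, each
$u(\cdot,x)$ is non-negative and continuous, and the total mass
\[
Z_t=\sum_{x\in\mathbf{Z}^d}u(t,x)
\]
is finite and continuous. For $1/2\le\gamma<1$ such a solution exists and is
pathwise unique (\cite{mp00}, Section 2). Our argument applies to any given
solution and does not use uniqueness.

When $\gamma=1/2$ the solution is a super-random walk, and $Z$ is Feller's
diffusion. When $\gamma=1$ and $u_0\not\equiv0$, the solution is strictly
positive at all positive times. In between, $Z$ is a local martingale with
\[
d\langle Z\rangle_t=\sum_x u^{2\gamma}(t,x)\,dt.
\]
Since $2\gamma>1$, this rate can be made arbitrarily small by spreading a
fixed amount of mass over many sites. Nevertheless, Theorem 1 of \cite{mp00}
asserts finite time extinction for $1/2\le\gamma<1$ and finitely supported
$u_0$. We prove it in the following slightly more general form.

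\begin{theorem}
\label{t1}
Let $d\ge1$ and $0<\gamma<1$, and let $u$ be a solution of (\ref{system})
with $\sum_x u_0(x)<\infty$. Then there is an almost surely finite random
time $\tau$ such that, with probability 1, $u(t,x)=0$ for all $t\ge\tau$ and
all $x\in\mathbf{Z}^d$.
\end{theorem}

The proof in \cite{mp00} bounds $d\langle Z\rangle$ from below by showing
that the mass forms clumps. It splits the solution into dependent pieces
living on small boxes, counts the surviving pieces through a sequence of
stages, and controls the mass which leaks out of the boxes.

Our strategy is to avoid $\langle Z\rangle$ altogether. We apply It\^o's
formula at one site to an increasing function $h$ such that $h''(r)$ is of
order $r^{-\gamma}$ near $0$. The It\^o correction is then of order
$u^\gamma$ instead of $u^{2\gamma}$. Mass arriving from the neighbors can
only increase $h(u)$, and the loss to the neighbors is of order $u$, which
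the correction absorbs. Now sum over the sites. The exponent $\gamma$ is less
than 1, so spreading works in our favor: $\sum_x u^\gamma(t,x)\ge Z_t^\gamma$.
On the other hand, $\sum_x h(u(t,x))$ is at most a constant times $Z_t$, as
long as $Z$ stays bounded. It follows that $Z$ needs an expected time of order
at most $z^{1-\gamma}$ to fall from $z$ to $z/2$, and these times are summable
over dyadic levels.

Several of these ideas have precedents. Test functions and successive passage
times are classical tools for deciding whether a one-dimensional process
reaches $0$; see Li, Yang and Zhou \cite{lyz19} for their use with nonlinear
branching. The closest work on spatial systems that we know of, apart from
\cite{mp00}, is that of Hutzenthaler \cite{hut09,hut12}. He dominates the
total mass of a system of interacting diffusions, in a suitable stochastic
order, by that of a tree of excursions of the one-site diffusion with no
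immigration, and deduces a criterion for the mass to tend to $0$ as
$t\to\infty$. That comparison, which rests on excursion theory and a
many-islands limit, may offer another route to finite time extinction. We
share with it the reduction to one site, but here the reduction is just the
inequality $\Delta u\ge-2du$. Finally, for $\gamma\le1/2$ subadditivity
applies directly to $\langle Z\rangle$, so extinction is easy in that range.
Hughes and Ortgiese \cite{ho26} use this subadditivity in their study of
supports for $\gamma<1/2$. No result from any of these papers is used in our
proof.

The article is arranged as follows. Section 2 contains two lemmas, and in
Section 3 we deduce Theorem \ref{t1} from them. The mutually catalytic system,
which is the other subject of \cite{mp00}, is not considered here.

\section{Two Lemmas}

For $K>Z_0$, let
\[
T_K=\inf\{t\ge0: Z_t\ge K\},
\]
where $\inf\emptyset=\infty$. Because $Z$ is continuous, $T_K\to\infty$ as
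$K\to\infty$, and
\begin{equation}
\label{bounded}
0\le u(t,x)\le Z_t\le K\qquad\mbox{for } t\le T_K,\ x\in\mathbf{Z}^d.
\end{equation}
We need only three properties of the Laplacian, all immediate from its
definition and the non-negativity of $u$:
\begin{equation}
\label{lap}
\sum_x|\Delta u(t,x)|\le 4dZ_t,\qquad
\sum_x\Delta u(t,x)=0,\qquad
\Delta u(t,x)\ge-2d\,u(t,x).
\end{equation}

The first lemma is standard.

\begin{lemma}
\label{mass}
$Z_{t\wedge T_K}$ is a bounded martingale, and $P(T_K<\infty)\le Z_0/K$.
\end{lemma}

\noindent\textbf{Proof.  }
For a finite set $\Lambda\subset\mathbf{Z}^d$, let
\[
M^\Lambda_t=\sum_{x\in\Lambda}u(t\wedge T_K,x)
   -\int_0^{t\wedge T_K}\sum_{x\in\Lambda}\Delta u(s,x)\,ds.
\]
By (\ref{system}) and (\ref{bounded}), $M^\Lambda$ is a constant plus finitely
many stochastic integrals with bounded integrands, so it is a martingale. By
(\ref{lap}), $|M^\Lambda_t|\le K+4dKt$, and
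$M^\Lambda_t\to Z_{t\wedge T_K}$ as $\Lambda\uparrow\mathbf{Z}^d$. The
convergence therefore holds in $L^1$, and the limit is a martingale. Finally,
$KP(T_K\le t)\le E(Z_{t\wedge T_K})=Z_0$ for every $t$. \qed

\medskip
The second lemma is the main step.

\begin{lemma}
\label{key}
There is a finite constant $C=C(K,\gamma,d)$ such that for all bounded
stopping times $R\le S\le T_K$,
\begin{equation}
\label{occupation}
E\left(\int_R^S Z_t^\gamma\,dt\right)\le C\,E\big(Z_R\mathbf{1}(R<S)\big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.  }
Let
\[
b=1+2dK^{1-\gamma},\qquad
h(r)=\int_0^r\exp\left(\frac{2b\,s^{1-\gamma}}{1-\gamma}\right)ds,\qquad
C=h'(K).
\]
Then $h''(r)=2b\,r^{-\gamma}h'(r)$ for $r>0$, and
\begin{equation}
\label{hbounds}
h'(r)\ge1,\qquad 0\le h(r)\le Cr\qquad\mbox{for } 0\le r\le K.
\end{equation}

Fix a site $x$, and write $u_t=u(t,x)$ and $\Delta u_t=\Delta u(t,x)$. Since
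$h''$ is singular at $0$, we apply It\^o's formula to $h(u_t+\varepsilon)$,
where $0<\varepsilon\le1$. By (\ref{bounded}) the stochastic integral has a
bounded integrand on $[R,S]$, and hence mean $0$. Thus
\[
E\big(h(u_S+\varepsilon)-h(u_R+\varepsilon)\big)
=E\left(\int_R^S h'(u_t+\varepsilon)
   \left[\Delta u_t+\frac{b\,u_t^{2\gamma}}{(u_t+\varepsilon)^\gamma}\right]
   dt\right).
\]
The integrand on the right is bounded in absolute value by
$h'(K+1)(4dK+bK^\gamma)$. Letting $\varepsilon\downarrow0$, we get by bounded
convergence
\begin{equation}
\label{ito}
E\big(h(u_S)-h(u_R)\big)
=E\left(\int_R^S h'(u_t)\big[\Delta u_t+b\,u_t^\gamma\big]\,dt\right).
\end{equation}
For $t\le T_K$, (\ref{lap}) and (\ref{bounded}) give
$\Delta u_t\ge-2d\,u_t\ge-2dK^{1-\gamma}u_t^\gamma$. By the choice of $b$, the
expression in square brackets in (\ref{ito}) is therefore at least
$u_t^\gamma$. Also, $h(u_S)-h(u_R)$ vanishes when $R=S$. Using
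(\ref{hbounds}) on both sides of (\ref{ito}), we conclude that
\begin{equation}
\label{onesite}
E\left(\int_R^S u^\gamma(t,x)\,dt\right)
\le C\,E\big(u(S,x)\mathbf{1}(R<S)\big).
\end{equation}

Now sum (\ref{onesite}) over $x$; all the terms are non-negative. Since
$\gamma<1$, we have $\sum_x u^\gamma(t,x)\ge Z_t^\gamma$, and so
\[
E\left(\int_R^S Z_t^\gamma\,dt\right)\le C\,E\big(Z_S\mathbf{1}(R<S)\big).
\]
By Lemma \ref{mass} and optional stopping, $Z_S-Z_R$ has mean $0$. It also
vanishes when $R=S$, so we may replace $Z_S$ by $Z_R$ on the right. This
proves (\ref{occupation}). \qed

\section{Proof of Theorem \ref{t1}}

Let $\tau=\inf\{t\ge0:Z_t=0\}$.

First we check that $Z$ stays at $0$ after time $\tau$. Apply Lemma \ref{key}
with $R=\tau\wedge T_K\wedge t$ and $S=T_K\wedge t$. On $\{R<S\}$ we have
$R=\tau$ and $Z_R=0$, so $\int_R^S Z_s^\gamma\,ds=0$ a.s. Letting $t$ and $K$
tend to infinity through the integers, and using the continuity of $Z$, we see
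that with probability 1, $Z_s=0$ for all $s\ge\tau$.

It remains to show that $\tau<\infty$ a.s., and we may assume that $Z_0>0$.
Fix $K>Z_0$ and $t>0$. For $n\ge0$, let
\[
z_n=2^{-n}Z_0,\qquad
\tau_n=\inf\{s\ge0:Z_s\le z_n\},\qquad
S_n=\tau_n\wedge T_K\wedge t.
\]
Then $\tau_0=0$, and $\tau_n\uparrow\tau$ because $Z$ is continuous. For
$s<S_{n+1}$ we have $Z_s>z_{n+1}$. On $\{S_n<S_{n+1}\}$ we have $S_n=\tau_n$,
and hence $Z_{S_n}\le z_n$. Therefore Lemma \ref{key} gives
\[
z_{n+1}^\gamma\,E(S_{n+1}-S_n)
\le E\left(\int_{S_n}^{S_{n+1}}Z_s^\gamma\,ds\right)
\le Cz_n=2Cz_{n+1}.
\]
Divide by $z_{n+1}^\gamma$, sum over $n\ge0$, and then let $t\to\infty$. By
monotone convergence,
\[
E(\tau\wedge T_K)\le 2C\sum_{n=0}^\infty z_{n+1}^{1-\gamma}
=\frac{2C\,Z_0^{1-\gamma}}{2^{1-\gamma}-1}<\infty.
\]
In particular $\tau\wedge T_K<\infty$ a.s., so by Lemma \ref{mass},
\[
P(\tau=\infty)\le P(T_K<\infty)\le \frac{Z_0}{K}.
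\]
Letting $K\to\infty$ completes the proof. \qed

\medskip\noindent
\textbf{Remark.} The proof does not use the independence of the $B_x$, and
the lattice enters only through (\ref{lap}). If $(q_{xy})$ is the $Q$-matrix
of a Markov chain on a countable set, with
$\|q\|_\infty=\sup_x|q_{xx}|<\infty$, then $\sum_y u(t,y)q_{yx}$ satisfies
(\ref{lap}) with $\|q\|_\infty$ in place of $2d$. Hence Theorem \ref{t1}
holds, with the same proof, when this drift replaces $\Delta u(t,x)$.

\end{document}
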